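\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}

\title{\large \textbf{A FACTOR-3 LOWER BOUND FOR APPROXIMATING PLANAR MULTICUTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Th}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
The \emph{minimum multicut problem} asks for a cheapest set of edges whose removal disconnects each of $k$ given source-sink pairs. In trees, its multiflow-multicut gap is 2, and so is its approximation threshold under the \emph{Unique Games Conjecture}. In planar graphs, it can be approximated within a constant factor but, as far as we know, nothing ruled out a 2-approximation, and the best lower bound on the gap was $16/7$.

In this paper, we show that planar multicuts are strictly harder to approximate than multicuts in trees: under the same conjecture, no ratio smaller than 3 can be achieved in polynomial time unless $\mathbf{P}=\mathbf{NP}$, even in series-parallel graphs with unit weights. The same construction shows, unconditionally, that the gap of series-parallel graphs is at least 3, and we prove that it is at most 8. Finally, when the sources and sinks lie on a fixed number of faces, we determine which hereditary classes of demand graphs make the problem polynomial-time solvable. This answers a question of Bentz.
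\end{abstract}

\section{Introduction}\label{sectIntro}

An instance of the \emph{minimum multicut problem} (\textsc{MinMC}) is an undirected graph $G$ with nonnegative edge weights $c(e)$, together with $k$ pairs of vertices $(s_i,s'_i)$. A \emph{multicut} is a set of edges that meets every path from $s_i$ to $s'_i$, for every $i$, and we look for one of minimum weight. The sources and sinks are called \emph{terminals}, and the pairs are the edges of the \emph{demand graph} $H$. We obtain the \emph{minimum multiterminal cut problem} (\textsc{MinMTC}) when $H$ is complete, and the \emph{minimum multi-cluster cut problem} (\textsc{MinMCC}) when $H$ is complete multipartite.

A \emph{fractional multicut} assigns a length $x(e)\geq 0$ to each edge, so that every source is at distance at least 1 from its sink. Its weight is $\sum_e c(e)x(e)$. By linear programming duality, the smallest such weight is the value of a maximum multiflow. The \emph{multiflow-multicut gap} of a class of graphs is the supremum of the ratio between the integral and the fractional optima.

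In general graphs, the gap is $\Theta(\log k)$~\cite{GVY96}, and achieving any constant ratio is \textbf{NP}-hard under the \emph{Unique Games Conjecture} (UGC)~\cite{CKKRS06,Khot02}. Trees are completely understood. Their gap is 2, they admit a 2-approximation, and stars already encode \textsc{Vertex Cover}~\cite{GVY97}, so that 2 is the best possible ratio under the UGC~\cite{KR08}.

Planar graphs are much less well understood. Tardos and Vazirani~\cite{TV93} derived a constant gap and a constant ratio from the decomposition of~\cite{KPR93}, but the constants that such methods give are close to 100 (see~\cite{KK25}). For about thirty years, both lower bounds were those inherited from trees. Recently, Kalantarzadeh and Kumar~\cite{KK25} raised the lower bound on the gap to $16/7$, and singled out series-parallel graphs as a class whose gap is unknown. We are not aware of any earlier hardness result beyond 2. For the related sparsest cut problem, the gap of series-parallel graphs is exactly 2~\cite{CJLV08,LR10}, and ratio 2 is achievable for any fixed tree-width~\cite{GTW13}.

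More is known about exact algorithms. Planar \textsc{MinMC} is polynomial-time solvable for fixed $k$~\cite{ECDV17}, and Bentz~\cite{Bentz17} proved that it is FPT with respect to $k$ when the terminals lie on the outer face. With arbitrarily many terminals, planar \textsc{MinMTC} is \textbf{NP}-hard~\cite{DJPSY94}, but it is tractable if they lie on one face~\cite{CW04} or on a fixed number of faces~\cite{PvL22}. The complexity of \textsc{MinMCC} with all terminals on the outer face was left open in~\cite{Bentz17}.

In the present paper, $k$ is part of the input. Our main result (Theorem~\ref{th:hard}) is that, under the UGC, \textsc{MinMC} is \textbf{NP}-hard to approximate within $3-\varepsilon$ in series-parallel graphs, and hence in planar graphs. A proof of the UGC was announced in September 2026~\cite{UGT26}; granting it, this hardness is unconditional. We also give explicit instances showing that the gap of series-parallel graphs is at least 3 (Theorem~\ref{th:gap}). We do not determine the exact value of either constant, but both are at most 8 in series-parallel graphs (Theorem~\ref{th:upper}). Lastly, we classify the demand graphs for which the problem is tractable when few faces contain all the terminals (Theorem~\ref{th:faces} and Corollary~\ref{cor:dichotomy}), which settles the question of~\cite{Bentz17}.

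The factor 3 comes from the following effect. A hard \textsc{Vertex Cover} instance forces an algorithm to cut off almost all the terminals of a group, while a hidden solution needs to cut off only half of them. Now attach the group to \emph{two} vertices. If these two vertices are already separated, the hidden solution can send one half of the terminals to each side, and then needs to cut off none. We nest such groups so that cutting off a terminal separates the two attachment vertices of the next group. The hidden solution then pays $q$ per level, where $q=(1-q)/2$, while the algorithm pays 1.

This construction builds on earlier ideas. The encoding of \textsc{Vertex Cover} by source-sink pairs is from~\cite{GVY97}. Gluing many copies of a graph at a vertex, in order to constrain the component of that vertex, is the method of~\cite{KK25}. Different recursive compositions of $K_{2,N}$ give the factor-2 gap~\cite{LR10} and hardness~\cite{GTW13} for sparsest cut.

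Throughout, input graphs are assumed to be simple and connected. By \emph{series-parallel}, we mean of tree-width at most 2. Such graphs are planar. A graph is series-parallel if and only if, after adding some edges, it has a \emph{good ordering}: an ordering of its vertices in which the earlier neighbors of each vertex form a clique of size at most 2.

\section{A construction using words}\label{sectConstruction}

Fix a graph $Z$ with $N$ vertices and an integer $L\geq 1$. A \emph{word} is a sequence of at most $L$ vertices of $Z$. We write $|w|$ for the length of a word $w$, and $\emptyset$ for the empty word. If $|w|<L$, the \emph{children} of $w$ are the $N$ words $wx$ with $x\in V(Z)$. The instance $I(Z,L)$ is defined as follows:
\begin{itemize}
\item For each word $w$, there are two vertices $u_w$ and $p_w$.
\item For each word $w$ and each child $wx$, there are two edges $u_{wx}u_w$ and $u_{wx}p_w$, each of weight $N^{-|wx|}$. We call them the \emph{links} of $wx$, and we say that they have \emph{level} $|wx|$.
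\item For each word $w$ of length $L$, there is a \emph{bottom edge} $u_wp_w$, of weight $N^{-L}$.
\item For each word $w$ with $|w|<L$ and each edge $xy$ of $Z$, there is a source-sink pair $(p_{wx},p_{wy})$.
\end{itemize}

Thus, if $|w|<L$, the vertices $u_w$ and $p_w$ are joined by $N$ paths of two edges, and a smaller copy of the construction hangs from the middle of each path. There are $N^j$ words of length $j$. Hence, the weight of a set of links of level $j$ is the average, over these words, of the number of their links that belong to the set. The same holds for the bottom edges.

\begin{Lemma}\label{lem:sp}
The graph of $I(Z,L)$ is series-parallel.
\end{Lemma}
\begin{proof}
Add all the missing edges $u_wp_w$. Order the vertices by increasing word length, with $u_w$ before $p_w$. The only earlier neighbor of $p_w$ is $u_w$. The earlier neighbors of $u_{wx}$ are $u_w$ and $p_w$, which are adjacent. So this ordering is good.
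\end{proof}

\section{An analysis using independent sets}\label{sectAnalysis}

We first show that every multicut pays about 1 per level when $Z$ has no large independent set.

\begin{Lemma}\label{lem:sound}
If every independent set of $Z$ has at most $\eta N$ vertices, then every multicut of $I(Z,L)$ has weight at least $(1-2\eta)L$.
\end{Lemma}
\begin{proof}
Let $F$ be a multicut, and consider the connected components left by its removal. Call a word $w$ \emph{open} if $u_w$ and $p_w$ lie in different components. Call a nonempty word \emph{detached} if both of its links belong to $F$. Let $\sigma_j$ and $\tau_j$ be the fractions of the words of length $j$ that are open and detached, respectively.

Fix a word $w$ with $|w|<L$. The vertices $x$ of $Z$ such that $p_{wx}$ lies in the component of $u_w$ form an independent set, because $F$ is a multicut. The same is true with $p_w$ in place of $u_w$. Therefore, for all but at most $2\eta N$ children $wx$, the vertex $p_{wx}$ lies in neither of these components. If such a child is not detached, then $u_{wx}$ does lie in one of them, and so $wx$ is open. Averaging over $w$, we get
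\[
\sigma_j+\tau_j\geq 1-2\eta \qquad (1\leq j\leq L).
\]

If $w$ is open, then each of its children has at least one link in $F$. A detached word has two. In all cases, the number of links of $wx$ in $F$ is thus at least the number of true statements among ``$w$ is open'' and ``$wx$ is detached''. So the links of level $j$ in $F$ weigh at least $\sigma_{j-1}+\tau_j$. Moreover, the bottom edges in $F$ weigh at least $\sigma_L$. The weight of $F$ is therefore at least
\[
\sum_{j=1}^{L}(\sigma_{j-1}+\tau_j)+\sigma_L\ \geq\ \sum_{j=1}^{L}(\sigma_j+\tau_j)\ \geq\ (1-2\eta)L. \qedhere
\]
\end{proof}

When $Z$ is almost bipartite, about one third of this weight is enough.

\begin{Lemma}\label{lem:complete}
If $Z$ has two disjoint independent sets $X$ and $Y$ such that $|X|+|Y|\geq(1-2\eta)N$, then $I(Z,L)$ has a multicut of weight at most $\frac{L+1}{3}+4\eta L$.
\end{Lemma}
\begin{proof}
We may assume that $|Y|\leq|X|$, so that $|Y|\leq N/2$. We color the vertices by increasing word length, and call a word $w$ \emph{split} if $u_w$ and $p_w$ have different colors. Give the same color to $u_\emptyset$ and $p_\emptyset$. Once $u_w$ and $p_w$ are colored, treat each child $wx$ as follows, where a \emph{new} color is one that has not been used before:
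\begin{itemize}
\item[$(1)$] If $x\notin X\cup Y$, then $u_{wx}$ and $p_{wx}$ receive a common new color.
\item[$(2)$] If $x\in X\cup Y$ and $w$ is split, then $u_{wx}$ and $p_{wx}$ both receive the color of $u_w$ if $x\in X$, and both receive the color of $p_w$ if $x\in Y$.
\item[$(3)$] If $x\in X\cup Y$ and $w$ is not split, then $u_{wx}$ receives the color of $u_w$. The vertex $p_{wx}$ receives this color too if $x\in X$, and a new color if $x\in Y$.
\end{itemize}

Let $F$ be the set of edges whose endpoints have different colors. For $x\neq y$, the vertices $p_{wx}$ and $p_{wy}$ can have the same color only if $x$ and $y$ are both in $X$ or both in $Y$. In that case, $xy$ is not an edge of $Z$. Hence, $F$ is a multicut.

Let $q_j$ be the fraction of the words of length $j$ that are split, and let $Q=q_0+\dots+q_L$. A word has two links in $F$ in case $(1)$, one in case $(2)$, and none in case $(3)$. So the links of level $j$ in $F$ weigh at most $4\eta+q_{j-1}$. The bottom edges in $F$ weigh $q_L$, and thus $F$ weighs at most $Q+4\eta L$.

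Finally, $wx$ is split only if $w$ is not split and $x\in Y$. This gives $q_j\leq(1-q_{j-1})/2$, i.e., $2q_j+q_{j-1}\leq 1$. Summing over $j=1,\dots,L$, and using $q_0=0$, we obtain $3Q-q_L\leq L$. So $Q\leq(L+1)/3$.
\end{proof}

Fractionally, the same weight can be achieved whatever $Z$ is.

\begin{Lemma}\label{lem:frac}
The instance $I(Z,L)$ has a fractional multicut of weight $\frac{L+1}{3}$.
\end{Lemma}
\begin{proof}
Give length $1/6$ to the links and length $1/3$ to the bottom edges. Each of the $L$ levels contributes $1/3$ to the weight, and so do the bottom edges.

Any two distinct vertices that are not joined by a link are at distance at least $1/3$. Among the vertices whose word begins with $wx$, only $u_{wx}$ has neighbors outside this set. So, for $x\neq y$, a path from $p_{wx}$ to $p_{wy}$ visits $p_{wx}$, $u_{wx}$, $u_{wy}$ and $p_{wy}$, in this order. No two consecutive vertices of this sequence are joined by a link, and hence the path has length at least 1.
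\end{proof}

\section{Deriving the factor 3}\label{sectThree}

We need one external result, which is due to Bansal and Khot.

\begin{Lemma}[\cite{BK09}]\label{lem:BK}
Assume the UGC. For every fixed $\eta>0$, given a graph $Z$ with $N$ vertices, it is \textbf{NP}-hard to distinguish between the following two cases:
\begin{itemize}
\item[$(i)$] $Z$ has two disjoint independent sets, each of size at least $(\frac12-\eta)N$,
\item[$(ii)$] every independent set of $Z$ has size at most $\eta N$.
\end{itemize}
\end{Lemma}

Given $\varepsilon>0$, choose constants $\eta>0$ and $L$ such that
\[
\frac{(1-2\eta)L}{\frac{L+1}{3}+4\eta L}\ =\ \frac{3(1-2\eta)}{1+\frac1L+12\eta}\ >\ 3-\varepsilon .
\]
The instance $I(Z,L)$ has $O(N^L)$ vertices, and can be built in polynomial time. It is series-parallel by Lemma~\ref{lem:sp}. Its optimal value is at most $\frac{L+1}{3}+4\eta L$ in case $(i)$ by Lemma~\ref{lem:complete}, and at least $(1-2\eta)L$ in case $(ii)$ by Lemma~\ref{lem:sound}. A $(3-\varepsilon)$-approximation would therefore tell the two cases apart.

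The weights are not essential. Multiply them by $N^L$, and replace each edge of weight $m$ by $m$ internally disjoint paths made of two edges of weight 1. The graph remains series-parallel and of polynomial size, while the integral and fractional optima are both multiplied by $N^L$. This establishes our main result:

\begin{Th}\label{th:hard}
Assume the UGC. For every $\varepsilon>0$, it is \textbf{NP}-hard to approximate \textsc{MinMC} within $3-\varepsilon$ in planar graphs, and even in series-parallel graphs with unit weights.
\end{Th}

Now let $Z$ be the complete graph $K_N$. Lemma~\ref{lem:sound} applies with $\eta=1/N$. Together with Lemma~\ref{lem:frac}, it shows that the ratio between the integral and fractional optima of $I(K_N,L)$ is at least
\[
3\Big(1-\frac2N\Big)\frac{L}{L+1}.
\]
Letting $N$ and $L$ grow, we obtain, without any complexity assumption:

\begin{Th}\label{th:gap}
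The multiflow-multicut gap of series-parallel graphs, and hence of planar graphs, is at least 3.
\end{Th}

\section{An upper bound using two rounds of cuts}\label{sectUpper}

Let $x$ be a fractional multicut in a series-parallel graph $G$. Let $d(u,v)$ be the minimum of 1 and of the distance between $u$ and $v$ under $x$. Then $d$ satisfies the triangle inequality, $d(e)\leq x(e)$ for each edge $e$, and $d(s_i,s'_i)=1$ for each $i$. Add edges of weight 0 so that $G$ has a good ordering. From now on, each edge $uv$ has length $d(u,v)$.

The first round destroys the long edges and the long triangles. It samples along a tree decomposition, as in~\cite{CKR10,GTW13}.

\begin{Lemma}\label{lem:round1}
There is a random coloring of the vertices in which each edge $e$ is bichromatic with probability at most $4d(e)$, each monochromatic edge has length less than $1/4$, and each monochromatic triangle has perimeter less than $1/2$.
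\end{Lemma}
\begin{proof}
Let $y=\min\{1,4d\}$, which also satisfies the triangle inequality. For a triangle $abu$, let $P=y(ab)+y(au)+y(bu)$. We define a random partition of $\{a,b,u\}$:
\begin{itemize}
\item If $P\leq2$, there is a single part with probability $1-P/2$. For each edge $e$ of the triangle, the two parts are $e$ and the opposite vertex with probability $P/2-y(e)$.
\item If $P>2$, there are three parts with probability $P-2$. For each edge $e$, the two parts are $e$ and the opposite vertex with probability $1-y(e)$.
\end{itemize}
In both cases, the probabilities are nonnegative and sum to 1, and the endpoints of each edge $e$ are separated with probability $y(e)$.

Color the vertices in the good order. A vertex with no earlier neighbor gets a new color. A vertex $u$ with one earlier neighbor $a$ gets a new color with probability $y(au)$, and the color of $a$ otherwise. If $u$ has two earlier neighbors $a$ and $b$, draw the above partition conditionally on whether $a$ and $b$ have the same color. Then give $u$ the color of a vertex in its part, or a new color if it is alone.

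By induction, each edge $e$ is bichromatic with probability exactly $y(e)$, and the colors on each triangle follow the above distribution. So a monochromatic edge has $y(e)<1$, and hence $y(e)=4d(e)$. A monochromatic triangle has $P<2$. The lemma follows.
\end{proof}

Remove the bichromatic edges. The second round is the usual rounding for trees. In each remaining component $K$, let $r$ be the earliest vertex, and let $\varphi(v)$ be the distance from $r$ to $v$ \emph{inside $K$}. Choose $\theta$ uniformly in $[0,1)$, and remove each edge of $K$ whose endpoints have different values of $\lfloor4\varphi+\theta\rfloor$. An edge $e$ of $K$ is removed with probability at most $4d(e)$.

\begin{Lemma}\label{lem:round2}
If $v$ and $v'$ are still connected after the two rounds, then $d(v,v')<1$.
\end{Lemma}
\begin{proof}
Let $S\subseteq K$ be their final component, and let $u$ be its earliest vertex. The values of $\varphi$ on $S$ differ by less than $1/4$. If $u=r$, then $d(v,v')\leq\varphi(v)+\varphi(v')<1/2$. So assume that $u\neq r$. Note that $K$ is an induced subgraph, since its vertices have the same color.

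Delete from $K$ the vertices earlier than $u$, and let $S'$ be the component containing $u$. Then $S\subseteq S'$ and $r\notin S'$. A shortest path of $K$ from $r$ to $v$ thus contains a vertex $a$ that is earlier than $u$ and has a neighbor in $S'$.

We claim that $a$ is adjacent to $u$. Take a path from $a$ to $u$ with all its other vertices in $S'$, and with as few edges as possible. If it had an internal vertex, its latest vertex would be internal. The two neighbors of that vertex on the path would be adjacent, as the ordering is good, and the path could be shortened. This proves the claim, and we get
\[
d(a,v)\ \leq\ \varphi(v)-\varphi(a)\ <\ \tfrac14+\varphi(u)-\varphi(a)\ \leq\ \tfrac14+d(a,u).
\]

Define $a'$ in the same way for $v'$. Then
\[
d(v,v')<\tfrac12+d(a,u)+d(a,a')+d(a',u).
\]
If $a=a'$, the last three terms add up to twice the length of a monochromatic edge. Otherwise, $a$ and $a'$ are the two earlier neighbors of $u$, and these terms add up to the perimeter of a monochromatic triangle. In both cases, their sum is less than $1/2$ by Lemma~\ref{lem:round1}.
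\end{proof}

The removed edges thus form a multicut, and each original edge $e$ belongs to it with probability at most $8x(e)$. Together with Theorem~\ref{th:gap}, this yields:

\begin{Th}\label{th:upper}
The multiflow-multicut gap of series-parallel graphs lies between 3 and 8. In these graphs, a multicut of expected weight at most 8 times the optimum can be found in randomized polynomial time.
\end{Th}

\section{An exact algorithm for terminals on few faces}\label{sectFaces}

The terminals of $I(Z,L)$ are spread over many faces. We now consider the opposite situation, where $G$ is a plane graph with $n$ vertices, and the set $\mathcal{T}$ of terminals lies on $h$ given faces. Call \emph{labels} the maximal independent sets of the demand graph $H$, and let $M$ be their number. They can be listed in time polynomial in $n$ and $M$~\cite{TIAS77}. We combine three known ideas: using these sets as labels~\cite{CM17}, recognizing cuts by parities~\cite{CEN09}, and exploiting the small tree-width of an optimal solution~\cite{ECDV17,KM12,PvL22}.

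Assign each terminal to one of the $h$ faces containing it, and discard the faces that receive none. Inside the $j$th face, add a vertex $z_j$, and join it to each terminal $t$ assigned to this face by an edge, called the \emph{tag} of $t$. Let $G^+$ be the resulting plane graph. For a set of vertices $A$, let $\delta(A)$ be the set of edges of $G^+$ with exactly one endpoint in $A$. For each $j\geq2$, fix a path from $z_1$ to $z_j$.

The \emph{signature} of a set $C$ of edges of $G^+$ is a vector over $\mathbb{F}_2$. It has one coordinate for each face of $G^+$, which counts the occurrences of edges of $C$ on the boundary walk of this face. It also has one coordinate for each fixed path, which counts the edges of $C$ on this path. The signature is additive under symmetric difference. As the face boundaries generate the cycle space, the face coordinates vanish exactly when $C$ is a cut (possibly empty). The other coordinates then vanish exactly when all the $z_j$'s are on the same side. Hence,
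\[
C \text{ has signature } 0\quad\Longleftrightarrow\quad C=\delta(A)\text{ for some }A\subseteq V(G).
\]

A \emph{piece} is either an edge $e$ of $G$ carrying two labels, which costs $c(e)$, or the tag of a terminal $t$ carrying one label that contains $t$, which costs 0. We consider \emph{lists} of pieces in which no tag appears twice. An edge of $G$ may appear several times, and is then paid for each time. For a label $J$, let $C_J$ be the set of edges of $G^+$ that carry $J$ an odd number of times in the list.

The \emph{state} of a list consists of the set $U$ of terminals whose tag appears, and of the signatures of all the $C_J$'s. Two lists with disjoint sets $U$ can be concatenated, and their states determine the state of the result. A list is \emph{complete} if $U=\mathcal{T}$ and all its signatures are 0.

\begin{Lemma}\label{lem:lists}
The edges of $G$ appearing in a complete list form a multicut.
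\end{Lemma}
\begin{proof}
Consider a pair $(s_i,s'_i)$, and let $J$ be the label on the tag of $s_i$. We have $C_J=\delta(A)$ for some $A\subseteq V(G)$, so a terminal is in $A$ exactly when its tag carries $J$. Thus $s_i\in A$. Since $J$ is independent, we have $s'_i\notin J$, and so $s'_i\notin A$. Every path of $G$ from $s_i$ to $s'_i$ therefore uses an edge of $C_J$.
\end{proof}

Call a state \emph{$b$-small} if it satisfies the following three conditions:
\begin{itemize}
\item[$(1)$] at most $b$ labels have a nonzero signature,
\item[$(2)$] at most $b$ faces have a nonzero coordinate in some signature,
\item[$(3)$] when the tags are read in cyclic order around each $z_j$, membership of their terminals in $U$ changes at most $b$ times in total.
\end{itemize}

\begin{Lemma}\label{lem:small}
For some $b=O(\sqrt h)$, there is a complete list whose cost is the weight of an optimal multicut, and which can be built from single pieces by fewer than $|E(G^+)|$ concatenations, using only $b$-small states.
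\end{Lemma}
\begin{proof}
Let $F$ be an optimal multicut that is inclusion-wise minimal. Each edge of $F$ joins two different components of $G-F$, and each component contains a terminal. For each component $K$, choose a label $J(K)$ containing its terminals. Let $D$ consist of $F$ and of all the tags. Turn each edge of $D$ into a piece, by giving it the label $J(K)$ for each component $K$ containing one of its endpoints. These pieces have total cost $c(F)$.

Call \emph{sites} the components of $G-F$, the vertices $z_j$, and the faces of $G^+$ incident with an edge of $D$. An edge of $D$ \emph{touches} the two sites containing its endpoints, and its one or two faces. Let $R$ be the bipartite graph of this relation. To obtain $R$, subdivide the edges of $D$ in $G^+$, join each subdivision vertex to a vertex placed in each incident face, and contract the components of $G-F$. So $R$ is planar.

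Every vertex of $R$ is within distance 4 of some $z_j$: the tags are within distance 1, the components within 2, the edges of $F$ within 3, and the faces within 4. A planar graph in which every vertex is within distance $\rho\geq1$ of one of $h$ given vertices has tree-width $O(\rho\sqrt h)$~\cite{DFHT05}. Hence, $R$ has a tree decomposition of width $O(\sqrt h)$.

In each bag, replace each edge of $D$ by the sites it touches. The bags now have at most $b=O(\sqrt h)$ elements, the bags containing a given site still form a subtree, and the sites touched by any edge lie in a common bag. For each edge of $D$, attach a copy of such a bag as a new leaf. Root the tree at one of its original nodes, and make it binary by duplicating bags. We concatenate the pieces along this tree, ignoring the subtrees that contain no piece.

Consider a node, and let $D'\subseteq D$ be the set of edges whose leaves lie below it. Call a site \emph{shared} if it is touched both by $D'$ and by $D\setminus D'$. All the shared sites lie in the bag of this node, so there are at most $b$ of them. For the list of $D'$, the set $C_J$ is the symmetric difference of the sets $\delta(K)\cap D'$ with $J(K)=J$.

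If $K$ is not shared, then $\delta(K)\cap D'$ is either empty or equal to $\delta(K)$, and has signature 0. This gives $(1)$. If a face is not shared, then all or none of its edges in $D$ belong to $D'$. Its coordinate in the signature of any $\delta(K)\cap D'$ is then 0, which gives $(2)$. Each change counted in $(3)$ occurs at a corner, between two consecutive tags, of a shared face. A face of $G^+$ is incident with at most one $z_j$, and has only one corner there, since $z_j$ is not a cut vertex. This gives $(3)$. At the root, no site is shared and every tag appears, so the list is complete.
\end{proof}

There are $(nM)^{O(b)}2^{b(b+h)+h}$ states that are $b$-small. Indeed, such a state is described by its nonzero labels and faces, by the corresponding bits, by the positions of the changes in $(3)$, and by one more bit for each $z_j$.

For each of these states, we store the cost and the set of edges of the cheapest list found so far, starting with the single pieces. We then repeat $|E(G^+)|$ times the following step: try to concatenate the stored lists of every two states, and update the table if the result is $b$-small and cheaper. By Lemma~\ref{lem:small}, the cost finally stored for the state of the complete lists is at most the optimum. By Lemma~\ref{lem:lists}, the stored edges form a multicut. We thus obtain:

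\begin{Th}\label{th:faces}
If the terminals lie on $h$ faces of a plane graph with $n$ vertices, and the demand graph has $M$ maximal independent sets, then \textsc{MinMC} can be solved in time $2^{O(h\sqrt h)}(nM)^{O(\sqrt h)}$.
\end{Th}

For \textsc{MinMCC}, the labels are simply the clusters, so $M\leq n$. This problem is therefore polynomial-time solvable for every fixed $h$, whatever the number and the sizes of the clusters. The case $h=1$ is the question asked in~\cite{Bentz17}. More generally:

\begin{Corollary}\label{cor:dichotomy}
Fix $h\geq1$ and a class $\mathcal{H}$ of graphs closed under taking induced subgraphs. Consider planar \textsc{MinMC} with terminals on at most $h$ faces and demand graph in $\mathcal{H}$. This problem is polynomial-time solvable if some matching does not belong to $\mathcal{H}$, and \textbf{APX}-hard otherwise.
\end{Corollary}
\begin{proof}
A graph with at most $n$ vertices and no induced matching of $m$ edges has $n^{O(m)}$ maximal independent sets~\cite{BY89}. So Theorem~\ref{th:faces} gives the first case. For the second one, start from \textsc{MinMC} in stars, which is \textbf{APX}-hard~\cite{GVY97}. Replace each occurrence of a terminal in a pair by a new leaf, attached to this terminal by an edge of prohibitive weight. The graph is a tree, so it has a single face, and the demand graph is a matching.
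\end{proof}

\section{Extensions and open problems}

We have shown that, under the UGC, the best approximation ratio for \textsc{MinMC} rises from 2 to at least 3 when the tree-width goes from 1 to 2. The same lower bound holds for the variant where weighted non-terminal vertices are removed instead of edges. It suffices to subdivide each edge by a vertex of the same weight, and to give prohibitive weights to the original vertices.

The exact constants remain unknown. Is the multiflow-multicut gap of series-parallel graphs equal to 3? A rounding algorithm achieving this value would be optimal, by Theorem~\ref{th:hard}. We also do not know whether general planar graphs have a larger gap, or are harder to approximate, than series-parallel ones.

Finally, our hard instances need many faces to cover their terminals. When all the terminals lie on the outer face, Corollary~\ref{cor:dichotomy} describes the cases that can be solved exactly. For arbitrary demand graphs, however, the best hardness factor we know in that setting is still 2. Is there a 2-approximation there? By the cactus examples of~\cite{KK25}, its analysis could not rely on the fractional optimum alone.

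\begin{thebibliography}{99}

\bibitem{BY89} E.~Balas and C.~S.~Yu. On graphs with polynomially solvable maximum-weight clique problem. \emph{Networks} 19 (1989).

\bibitem{BK09} N.~Bansal and S.~Khot. Optimal long code test with one free bit. \emph{Proc. FOCS} (2009).

\bibitem{Bentz17} C.~Bentz. An FPT algorithm for planar multicuts with sources and sinks on the outer face. arXiv:1708.05903 (2017).

\bibitem{CJLV08} A.~Chakrabarti, A.~Jaffe, J.~R.~Lee and J.~Vincent. Embeddings of topological graphs: lossy invariants, linearization, and 2-sums. \emph{Proc. FOCS} (2008).

\bibitem{CEN09} E.~W.~Chambers, J.~Erickson and A.~Nayyeri. Minimum cuts and shortest homologous cycles. \emph{Proc. SoCG} (2009).

\bibitem{CKKRS06} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani and D.~Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Computational Complexity} 15 (2006).

\bibitem{CM17} C.~Chekuri and V.~Madan. Approximating multicut and the demand graph. \emph{Proc. SODA} (2017).

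\bibitem{CW04} D.~Z.~Chen and X.~Wu. Efficient algorithms for $k$-terminal cuts on planar graphs. \emph{Algorithmica} 38 (2004).

\bibitem{CKR10} E.~Chlamt\'a\v{c}, R.~Krauthgamer and P.~Raghavendra. Approximating sparsest cut in graphs of bounded treewidth. \emph{Proc. APPROX} (2010).

\bibitem{ECDV17} \'E.~Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica} 78 (2017).

\bibitem{DJPSY94} E.~Dahlhaus, D.~S.~Johnson, C.~H.~Papadimitriou, P.~D.~Seymour and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23 (1994).

\bibitem{DFHT05} E.~D.~Demaine, F.~V.~Fomin, M.~Hajiaghayi and D.~M.~Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. \emph{ACM Trans. Algorithms} 1 (2005).

\bibitem{GVY96} N.~Garg, V.~V.~Vazirani and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25 (1996).

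\bibitem{GVY97} N.~Garg, V.~V.~Vazirani and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18 (1997).

\bibitem{GTW13} A.~Gupta, K.~Talwar and D.~Witmer. Sparsest cut on bounded treewidth graphs: algorithms and hardness results. \emph{Proc. STOC} (2013).

\bibitem{KK25} S.~Kalantarzadeh and N.~Kumar. Improved lower bounds on multiflow-multicut gaps. arXiv:2507.06576 (2025).

\bibitem{Khot02} S.~Khot. On the power of unique 2-prover 1-round games. \emph{Proc. STOC} (2002).

\bibitem{KR08} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J. Comput. Syst. Sci.} 74 (2008).

\bibitem{KM12} P.~N.~Klein and D.~Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. \emph{Proc. ICALP} (2012).

\bibitem{KPR93} P.~N.~Klein, S.~A.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{Proc. STOC} (1993).

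\bibitem{LR10} J.~R.~Lee and P.~Raghavendra. Coarse differentiation and multi-flows in planar graphs. \emph{Discrete Comput. Geom.} 43 (2010).

\bibitem{UGT26} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math} (September 2026).

\bibitem{PvL22} S.~Pandey and E.~J.~van Leeuwen. Planar multiway cut with terminals on few faces. \emph{Proc. SODA} (2022); arXiv:2506.23399.

\bibitem{TV93} \'E.~Tardos and V.~V.~Vazirani. Improved bounds for the max-flow min-multicut ratio for planar and $K_{r,r}$-free graphs. \emph{Inform. Process. Lett.} 47 (1993).

\bibitem{TIAS77} S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM J. Comput.} 6 (1977).

\end{thebibliography}

\end{document}
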